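\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\EXP}[1]{\mathsf{EXP}^{#1}\mathsf{TIME}}
\newcommand{\NEXP}[1]{\mathsf{NEXP}^{#1}\mathsf{TIME}}
\newcommand{\ELEM}{\mathsf{ELEMENTARY}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\tree}{\mathit{tree}}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\Let}[2]{\sy{let}\ #1=#2\ \sy{in}\ }
\newcommand{\If}[3]{\sy{if}\ #1\ \sy{then}\ #2\ \sy{else}\ #3}
\newcommand{\To}{\Rightarrow}
\newcommand{\tr}[2]{\lceil #1\rceil_{#2}}

\begin{document}

\title{Only Choice Collapses the Cons-free Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Dichotomy for Finite Effects and a Characterisation of the Non-deterministic Exponential Time Classes}
\institute{}
\maketitle

\begin{abstract}
Jones showed that cons-free programs of data order $K$ characterise $K$-fold exponential time. Kop and Simonsen found that non-deterministic choice collapses this hierarchy: data order $1$ already gives all elementary sets. We determine exactly which finite algebraic effects behave in this way. If an effect can express an unambiguous choice, then data order $1$ characterises $\ELEM$. If it cannot, then the effect can be eliminated at the price of a constant increase in data order, and the hierarchy stays infinite. The criterion is decidable in polynomial time.

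We also solve the main problem left open by Kop and Simonsen. For every $K\geq1$, non-deterministic \emph{primitive recursive} cons-free programs of data order $K$ characterise $\NEXP{K}$. Up to failed branches, these programs have the same computation trees as Turing Machines running in $K$-fold exponential time. They therefore characterise the corresponding counting, alternating and leaf language classes as well.
\end{abstract}

\section{Introduction}

Implicit complexity describes complexity classes by programming languages in which no resource bound is mentioned. This also gives a way to measure a language feature: add it to such a language, and see which class results.

The \emph{cons-free} programs of Jones~\cite{jones} are well suited to this purpose. They may inspect their input but cannot build new lists. With full recursion, and data of type order at most $K$, they characterise $\EXP{K}$. With primitive recursion, the orders $0,1,2,3,\dots$ give $\mathsf{L},\mathsf{P},\mathsf{PSPACE},\mathsf{EXP},\dots$

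Kop and Simonsen~\cite{ks} added non-deterministic choice, in search of the non-deterministic classes. They found that, with full recursion, every data order $K\geq1$ then characterises $\ELEM$. This leaves two questions.

The first is what causes the collapse. Finite state and exceptions do not cause it, since the usual translations remove them without raising the data order. Is choice one of many effects that destroy the hierarchy, or is it special?

The second is the primary goal that~\cite{ks} sets for future work: can non-deterministic cons-free programs characterise the classes $\NEXP{K}$? That paper also asks for a general framework for non-deterministic classes.

We answer both questions.

\subsection{Overview and contributions}

An \emph{effect} is given by operations such as ``choose'', ``fail'', ``read'' and ``write''. A program unfolds into a tree of operations, and its outcome is the value of this tree in an algebra $A$. We call the effect \emph{finite} if $A$ is. This covers every way of observing a terminating program by a finite tree automaton.

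A \emph{snag} of $A$ consists of two elements $z\neq u$ and a definable binary operation $\varphi$ with
\[
\varphi(z,z)=z,\qquad \varphi(u,z)=\varphi(z,u)=u.
\]
If $z$ is read as failure and $u$ as success, then $\varphi$ behaves like non-deterministic choice whenever at most one alternative succeeds.

\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c}
\textbf{data order $K\geq1$} & \textbf{full recursion} & \textbf{primitive recursion}\\
\hline
no effect~\cite{goerdt,jones} & $\EXP{K}$ & $\mathsf{P},\mathsf{PSPACE},\mathsf{EXP},\dots$\\
\hline
finite effect, no snag & \multicolumn{2}{c}{between levels $K$ and $K+2|A|$ of the first row}\\
\hline
finite effect with a snag & $\ELEM$ & at least $\EXP{K}$\\
\hline
non-determinism & $\ELEM$~\cite{ks} & $\NEXP{K}$\\
\end{tabular}
\caption{Overview. Entries without a citation are proved in this paper.}
\label{fig:overview}
\end{figure}

Figure~\ref{fig:overview} shows our two contributions.

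\begin{enumerate}
\item[(a)] \emph{A dichotomy for all finite effects} (Theorem~\ref{thm:dichotomy}). An effect with a snag collapses the hierarchy, even if only terminating, tail-recursive programs are used. An effect without a snag can be eliminated at a constant cost in data order. The collapse of~\cite{ks} is the case $A=(\{0,1\},\vee)$, and the theorem supplies its converse.
\item[(b)] \emph{A characterisation of $\NEXP{K}$} (Theorems~\ref{thm:trees} and~\ref{thm:nexp}). The only restriction needed is primitive recursion, which Jones already uses. At data order $1$, choice thus raises expressivity from $\mathsf{P}$ to $\mathsf{NEXP}$. The simulation preserves computation trees, so other modes of acceptance need no separate proof.
\end{enumerate}

\subsection{Overview of the ideas}

A non-deterministic closure can store a set, by returning any one of its elements. Since the elements are results rather than arguments, nesting such sets does not raise the type order. This idea is taken from~\cite{ks}. We use a terminating version in which every lookup has exactly one surviving branch, so that any snag can execute it.

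For primitive recursion we store \emph{functions} in the same way. A closure guesses an argument and returns it together with the result. Composing this closure with itself, as in Savitch's theorem~\cite{savitch}, doubles the number of simulated steps and still has order $1$. A bound on the length of runs shows that nothing more is possible.

For an effect without a snag, we compute the outcome of a program in a constant number of increasingly fine approximations. Once one approximation is known at the leaves of a tree, the next approximation at the root depends on only boundedly many leaves. Hence a computation can return a bounded tuple of values, provided it is given the \emph{previous} approximations of its continuation. Each approximation costs two type orders. Ordinary continuation passing instead costs two orders for every arrow in a curried type.

\subsection{Related work}

The deterministic hierarchies are due to Goerdt and Jones~\cite{goerdt,jones}; see also~\cite{kv}. Bonfante~\cite{bonfante} treats choice at data order $0$. Before~\cite{ks}, Tsukada and Kobayashi~\cite{tk} proved that reachability for non-deterministic call-by-value programs is non-elementary at a fixed order. Kristiansen and Mender~\cite{km} study non-determinism in G\"odel's T.

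The work closest to (b) is by Kop~\cite{kop}. She proposes a characterisation of $\NEXP{K}$ by programs with \emph{immutable functions}, which must also be assumed to terminate. It is presented as work in progress, with proof ideas for the main claims. Our restriction is different and purely syntactic. Oitavem~\cite{oitavem} characterises $\mathsf{NP}$ by a recursion scheme.

The tree semantics of effects is due to Plotkin and Power~\cite{pp}, and Dal Lago and Ghyselen~\cite{dg} study model checking of such trees. Evaluating the computation tree of a \emph{machine} in an algebra underlies locally definable acceptance types~\cite{hertrampf} and leaf languages~\cite{bcs}.

Snags are the \emph{1-snags} of Hobby and McKenzie~\cite{hm}, and finite algebras without them are known as strongly solvable. Lemma~\ref{lem:algebra} belongs to their theory; we include a direct proof for completeness. Its use to eliminate effects from programs is, to our knowledge, new.

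\section{A cons-free, call-by-value language with effects}

\subsection{Syntax and typing}

Fix a finite signature $\Sigma$ of \emph{operations}, containing the constants $0$ and $1$. Types, values and expressions are given by
\[
\begin{array}{rcl}
\sigma,\tau&::=&\sy{bool}\mid\sy{list}\mid\sigma\times\tau\mid\sigma\To\tau\\
v,w&::=&x\mid\sy{true}\mid\sy{false}\mid\ell\mid(v,w)\mid\lambda x.s\\
s,t&::=&v\mid\Let{x}{s}t\mid\Let{(x,y)}{v}s\mid\If{v}{s}{t}\\
&\mid&\sy{case}\ v\ \sy{of}\ []\to s;\ x{::}y\to t\\
&\mid&v\,w\mid\sy{f}(v)\mid\sy{rec}(v,w,xz.s)\mid o(s_1,\dots,s_m).
\end{array}
\]
Here $\ell$ is a constant list of booleans and $o\in\Sigma$ has arity $m$. Expressions are simply typed. The expression $o(s_1,\dots,s_m)$ has type $\tau$ if all $s_i$ do, so a constant of $\Sigma$ may have any type. In $\sy{rec}(v,w,xz.s)$, both $v$ and $x$ are lists, while $w$, $z$, $s$ and the whole expression share a type. Longer tuples and nested expressions are abbreviations, evaluated from left to right. Finite sets are coded by tuples of booleans.

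A \emph{program} consists of finitely many definitions $\sy{f}(x)=s_{\sy{f}}$ and a main expression of type $\sy{bool}$, whose one free variable $cs:\sy{list}$ holds the input. The only constant list allowed in a program is $[]$. As there is no constructor, every list met during evaluation is a suffix of the input.

Base types have order $0$, $\ord(\sigma\times\tau)=\max(\ord(\sigma),\ord(\tau))$, and $\ord(\sigma\To\tau)=\max(\ord(\sigma)+1,\ord(\tau))$.

\begin{definition}
A program has \emph{data order $K$} if all its variables and sub-expressions have types of order at most $K$. It is
\begin{itemize}
\item \emph{pure} if it uses no operations besides $0$ and $1$;
\item \emph{primitive recursive} if no defined symbol calls itself, directly or indirectly;
\item \emph{tail-recursive} if it does not use $\sy{rec}$, and its only recursion consists of symbols calling themselves in tail position.
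\end{itemize}
\end{definition}

\begin{remark}
For decision problems, this is the language of~\cite{ks} in another notation. By \cite[Lemma 1]{ks}, a bound on the order of variables may be assumed to hold for sub-expressions too. Partial applications then become abstractions, a failed match becomes $0$, and the finitely many extra data constants are coded by booleans. In the other direction, $\lambda$-lifting turns abstractions into clauses without changing the types of variables.
\end{remark}

\subsection{Semantics}

Closed expressions are reduced in contexts $E::=\Box\mid\Let{x}{E}t$. We use the evident rules for pairs, $\sy{if}$ and $\sy{case}$, together with
\[
\begin{array}{c}
\Let{x}{v}t\to t[v/x]\qquad(\lambda x.s)\,v\to s[v/x]\qquad\sy{f}(v)\to s_{\sy{f}}[v/x]\\[2pt]
\sy{rec}([],w,xz.s)\to w\qquad o(s_1,\dots,s_m)\to s_i\quad(1\leq i\leq m)\\[2pt]
\sy{rec}(b{::}\ell,w,xz.s)\to\Let{z}{\sy{rec}(\ell,w,xz.s)}s[(b{::}\ell)/x].
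\end{array}
\]
A finite \emph{run} ends in a value, or in $E[o]$ with $o$ a constant. An expression \emph{terminates} if all its runs are finite. Primitive recursive programs always terminate; Lemma~\ref{lem:time} gives a bound.

A \emph{tree over $X$} is a finite $\Sigma$-term with variables from $X$. We write $t\gg f$ for the result of replacing each variable $x$ in $t$ by the tree $f(x)$. The runs of a terminating expression $s$ form a tree over closed values. We put $\tree(v)=v$ and
\[
\tree(E[o(s_1,\dots,s_m)])=o(\tree(E[s_1]),\dots,\tree(E[s_m])),
\]
and all other steps leave the tree unchanged. Thus
\begin{equation}\label{eq:let}
\tree(\Let{x}{s}t)=\tree(s)\gg(v\mapsto\tree(t[v/x])).
\end{equation}
The tree of a program on an input is that of its main expression, with the results $\sy{true}$ and $\sy{false}$ read as $1$ and $0$.

\subsection{Finite effects}

\begin{definition}
A \emph{finite effect} is a finite $\Sigma$-algebra $A$ with at least two elements, each of which is the value of a closed term. A \emph{polynomial} is a function $A^m\to A$ defined by a term. A \emph{snag} is a pair $z\neq u$ with a binary polynomial $\varphi$ such that $\varphi(z,z)=z$ and $\varphi(u,z)=\varphi(z,u)=u$.
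\end{definition}

The condition on closed terms only discards elements that no program can produce. To allow for non-termination, let $\mathsf{p}_m$ be the \emph{$m$-th unfolding} of a program $\mathsf{p}$. It has symbols $\sy{f}_0,\dots,\sy{f}_m$ for each $\sy{f}$. We define $\sy{f}_0(x)=0$, and $\sy{f}_{k+1}$ has the body $s_{\sy{f}}$ with every symbol $\sy{g}$ replaced by $\sy{g}_k$. The main expression calls the symbols $\sy{f}_m$. Each $\mathsf{p}_m$ is primitive recursive.

\begin{definition}
The \emph{outcome} of $\mathsf{p}$ on an input is $a\in A$ if the tree of $\mathsf{p}_m$ evaluates to $a$ for all sufficiently large $m$. If there is no such $a$, it is undefined. An \emph{$A$-program} is a program together with a set $F\subseteq A$. It \emph{accepts} the inputs whose outcome lies in $F$.
\end{definition}

The outcome of a terminating program is simply the value of its tree. For pure programs we take $A=\{0,1\}$ and $F=\{1\}$.

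\begin{example}
Let $A=\{0,1\}$, let $+$ be disjunction and let $F=\{1\}$. A program then accepts if and only if some run accepts. These are the \emph{non-deterministic} programs of~\cite{ks}. This effect has a snag. So does counting modulo $q\geq2$, and more generally any effect that contains the addition of a non-trivial monoid.
\end{example}

\begin{example}
A global variable ranging over a finite set $S$ is described by $A=\{0,1\}^S$, with $\sy{read}((x_q)_{q\in S})(p)=x_p(p)$ and $\sy{write}_q(x)(p)=x(q)$. Each coordinate of a polynomial depends on at most one argument, so there is no snag. Much stronger snag-free effects appear in Section~\ref{sec:dichotomy}.
\end{example}

\section{Turing Machines and complexity}\label{sec:tm}

A decision problem is a subset of $\{0,1\}^+$, and $n\geq1$ always denotes the input length. Let $\exp_0(x)=x$ and $\exp_{K+1}(x)=2^{\exp_K(x)}$. A bound is \emph{$K$-exponential} if it is $\exp_K(p(n))$ for a polynomial $p$. Such bounds define $\EXP{K}$, $\NEXP{K}$ and $\mathsf{EXP}^K\mathsf{SPACE}$. The classes $\EXP{K}$ increase strictly, and their union is $\ELEM$.

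We use two known results~\cite{goerdt,jones}; see also \cite[Theorem 1 and Figure 1]{ks}.
\begin{itemize}
\item Pure programs of data order $K$ characterise $\EXP{K}$.
\item Pure primitive recursive programs of data order $2K+1$ characterise $\EXP{K}$.
\end{itemize}

A \emph{$\Sigma$-machine} is a one-tape Turing Machine in which some states are labelled with operations. In a state labelled with an $m$-ary operation there are $m$ ordered transitions for each symbol read. All other states are deterministic. The machine halts exactly in the states labelled with constants, and time bounds apply to every branch. Its \emph{tree} on an input is its computation tree with the deterministic steps contracted. This is a closed $\Sigma$-term.

\section{Simulating Turing Machines using choice}\label{sec:lower}

In this section and the next, $\Sigma$ contains a binary operation $+$.

\subsection{Pruning and coding}

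Let $\equiv$ be the least congruence on trees such that
\begin{equation}\label{eq:prune}
0+t\equiv t,\qquad t+0\equiv t,\qquad o(0,\dots,0)\equiv0\quad\text{for $o$ of positive arity.}
\end{equation}
These \emph{pruning laws} remove failed branches. A tree is \emph{quiet} if it contains no constant other than $0$. A \emph{sum of} a multiset $M$ is a tree built from $+$, $0$ and variables, whose variable occurrences form $M$. The following facts are immediate.
\begin{enumerate}
\item[(P1)] The relation $\equiv$ is compatible with both arguments of $\gg$.
\item[(P2)] Equivalent trees have the same multiset of leaves other than $0$.
\item[(P3)] If $t$ is quiet, then $t\gg(x\mapsto0)\equiv0$.
\item[(P4)] If $x$ occurs exactly once in a sum $t$, and $f(y)\equiv0$ for its other variables $y$, then $t\gg f\equiv f(x)$.
\end{enumerate}

A type \emph{codes} a set $X$ if we have fixed a partial map from its closed values to $X$. The map may depend on the input. Booleans code themselves, and pairs are decoded componentwise. A closed expression \emph{realises} a tree $t$ over $X$ if it terminates, all values in its tree are codes, and decoding them gives a tree equivalent to $t$. It \emph{returns} $x$ if it realises the single leaf $x$. An open expression realises a function $f$ if it realises $f(x)$ whenever a code of $x$ is substituted. By (\ref{eq:let}) and (P1), $\sy{let}$ realises $\gg$, so we may reason about decoded values throughout.

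A coding \emph{has $\sy{eq}$} if some expression returns whether two elements are equal. It \emph{has $\sy{any}$} if some expression realises a sum of $X$, with every element occurring once. Both properties pass to products.

\begin{definition}
A \emph{counter of size $N$} is a type of order at most $1$ that codes $\mathbb{Z}_N$ and has $\sy{eq}$, together with expressions $\sy{zero}$ and $\sy{next}(a)$ returning $0$ and $a+1$.
\end{definition}

Sizes may depend on $n$, but the expressions may not. Names such as $\sy{eq}$ and $\sy{next}$ are macros, and may mention $cs$.

Let $\alpha$ be a counter of size $N$ and $\Gamma$ a finite set. A value $c:\sy{bool}\To\alpha\times\Gamma$ codes a multiset $M$ over $\mathbb{Z}_N\times\Gamma$ if $c\ \sy{true}$ realises a sum of $M$. We call $c$ a \emph{bag}. Its type has order $1$, even if $\alpha$ has order $1$. Empty bags, singletons and unions are given by
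\[
\sy{empty}=\lambda u.0,\qquad\sy{single}(a,g)=\lambda u.(a,g),\qquad c\oplus c'=\lambda u.(c\,u)+(c'\,u).
\]

\subsection{Loops and arrays}

Fix one of our classes of programs. We say that \emph{$N$-fold iteration is available} if the following holds for each type $\sigma$ of order at most $1$. For every value $v:\sigma$ and expression $s:\sigma$ of the class, with a variable $z:\sigma$, the class has an expression with the same tree as
\[
\Let{z}{v}\underbrace{\Let{z}{s}\cdots\ \Let{z}{s}}_{N\text{ times}}z.
\]

Now let $f$ map each $x\in X$ to a quiet tree over pairs $(x',M)$, with $x'\in X$ and $M$ a multiset. Its \emph{chain of length $N$} is the function $f^N$, where $f^1=f$ and
\[
f^{k+l}(x)=f^k(x)\gg\bigl((x',M)\mapsto f^l(x')\gg((x'',M')\mapsto(x'',M\uplus M'))\bigr).
\]
This is well defined, as $\gg$ and $\uplus$ are associative. A type coding $X$ \emph{has chains of length $N$} if $f^N$ is realisable for every realisable $f$ of this kind.

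\begin{lemma}\label{lem:chain}
Let $\beta$ be a type of order at most $1$ coding $X$. Then $\beta$ has chains of length $N$ in each of the following cases:
\begin{enumerate}
\item[(i)] $N$-fold iteration is available;
\item[(ii)] $N=2^m$, $m$-fold iteration is available, and $\beta$ has $\sy{eq}$ and $\sy{any}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$, with variable $z:\beta$, realise $f$. For (i), start from $(z,\sy{empty})$ and iterate $(z,c)\mapsto\Let{(z',c')}{s}(z',c'\oplus c)$.

For (ii), consider trees $t$ over triples $(x_1,x_2,M)$. Obtain $t|x$ by replacing each variable $(x,x_2,M)$ by $(x_2,M)$, and each variable with $x_1\neq x$ by $0$. A value $R$ \emph{presents} a function $g$ if $R\ \sy{true}$ realises a quiet tree $t$ with $t|x\equiv g(x)$ for all $x$. Define
\[
\begin{array}{rcl}
R_0&=&\lambda u.\ \Let{z}{\sy{any}}\Let{(z',c)}{s}(z,z',c),\\[2pt]
\sy{dbl}(R)&=&\lambda u.\ \Let{(z_1,z_2,c)}{R\,u}\Let{(z_3,z_4,c')}{R\,u}\\
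&&\qquad\If{\sy{eq}(z_2,z_3)}{(z_1,z_4,c\oplus c')}{0}.
\end{array}
\]
By (P3) and (P4), $R_0$ presents $f$. Suppose that $R$ presents $f^k$ through $t$. Then $\sy{dbl}(R)\ \sy{true}$ realises the quiet tree
\[
t'=t\gg\bigl((x_1,x_2,M)\mapsto(t|x_2)\gg((x_4,M')\mapsto(x_1,x_4,M\uplus M'))\bigr).
\]
In $t'|x$, the subtree substituted for a variable with $x_1\neq x$ is equivalent to $0$ by (P3). Hence
\[
t'|x\equiv(t|x)\gg\bigl((x_2,M)\mapsto(t|x_2)\gg((x_4,M')\mapsto(x_4,M\uplus M'))\bigr)\equiv f^{2k}(x).
\]
The type of $R$ has order $1$, so we may iterate $\sy{dbl}$ $m$ times from $R_0$. The result $R$ presents $f^N$. Therefore
\[
\Let{(z_1,z_2,c)}{R\ \sy{true}}\If{\sy{eq}(z,z_1)}{(z_2,c)}{0}
\]
realises $f^N$.\qed
\end{proof}

An \emph{array over $\alpha$} is a bag whose multiset is the graph of a function $c:\mathbb{Z}_N\to\Gamma$. We regard it as a code of that function. By (P4),
\[
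\sy{get}(c,a)=\Let{(a',g)}{c\ \sy{true}}\If{\sy{eq}(a,a')}{g}{0}
\]
returns $c(a)$.

Call a counter $\alpha$ of size $N$ \emph{scannable} if $\alpha\times Q$ has chains of length $N$ for every finite set $Q$. Let $s(a,q)$ realise quiet trees over $Q\times\Gamma$. A \emph{scan} with body $s$ and initial state $q_0$ is the chain of length $N$ for
\[
(a,q)\mapsto\Let{(q',g)}{s(a,q)}((\sy{next}(a),q'),\sy{single}(a,g)),
\]
started at $(\sy{zero},q_0)$. It runs $s$ for $a=0,\dots,N-1$, passing on the state. It yields the final state and the array of outputs.

\begin{lemma}\label{lem:array}
Arrays over a scannable counter of size $N$ have $\sy{eq}$ and $\sy{any}$. The boolean arrays form a counter of size $2^N$.
\end{lemma}

\begin{proof}
For $\sy{eq}(c,c')$, scan with a state recording whether $\sy{get}(c,a)$ and $\sy{get}(c',a)$ have agreed so far. For $\sy{any}$, scan with the body $(q,g_1)+\dots+(q,g_k)$, where $g_1,\dots,g_k$ lists $\Gamma$. This realises a sum containing each function once.

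Read a boolean array $c$ as $\sum_a c(a)2^a$. For $\sy{zero}$, scan with the constant output $\sy{false}$. For $\sy{next}(c)$, start in state $\sy{true}$ and use the body $\Let{g}{\sy{get}(c,a)}(q\wedge g,\ q\ \mathrm{xor}\ g)$.\qed
\end{proof}

\subsection{The simulation}

\begin{lemma}\label{lem:machine}
Let a $\Sigma$-machine run in time $T$. Suppose that $\alpha$ is a scannable counter of size $N\geq2T+n+3$, that arrays over $\alpha$ have chains of length $N$, and that $N'$-fold iteration is available for some $N'\geq n$. Then some program of the class terminates on every input, with a tree equivalent to that of the machine. All its runs end in constants.
\end{lemma}

\begin{proof}
We may run the machine on a cyclic tape of $N$ cells. A configuration is an array whose entries hold a tape symbol and, at the head position, a state. One entry can be overwritten by a scan using $\sy{eq}$ and $\sy{get}$. To build the initial configuration, start from a blank array and iterate $N'$ times on a triple of an array, an index and the unread input. Each round copies one input symbol, if any is left. Then put the initial state in cell $0$.

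One step is performed as follows. A scan finds the state. If it is labelled with an operation $o$ of arity $m\geq1$, we evaluate $\Let{i}{o(\underline{1},\dots,\underline{m})}\cdots$, where $\underline{1},\dots,\underline{m}$ code the transition numbers. Otherwise we put $i=\underline{1}$. The new content of cell $a+1$ is a fixed function of $i$ and of cells $a,a+1,a+2$. A second scan stores it at index $a$, which only rotates the tape. Halted configurations are merely rotated. We extend the finite tables involved arbitrarily, so that the step is defined on all arrays.

The step realises quiet trees. Pair its results with $\sy{empty}$ and take the chain of length $N$ from the initial configuration. This realises the tree of the machine with halted configurations at the leaves. Finally, scan for the state and call the constant that labels it.\qed
\end{proof}

It remains to supply counters and iteration. Fix $b\geq1$ and put $N_j=\exp_j((n+1)^b)$. Let a suffix $\ell$ of the input code the digit $n-|\ell|$. A digit is incremented by taking the tail, with $[]$ wrapping round to $cs$. Digits can be compared by a tail-recursive loop. They can also be compared using $\sy{rec}$, since $|\ell|\leq|\ell'|$ if and only if taking up to $|\ell'|$ tails exhausts $\ell$. Hence $\alpha_0=\sy{list}^b$ is a counter of size $N_0$ with pure operations. Let $\alpha_{j+1}$ be the type of boolean arrays over $\alpha_j$.

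\begin{lemma}\label{lem:tail}
For every $\Sigma$-machine running in elementary time, there is a terminating tail-recursive program of data order $1$ with an equivalent tree on every input.
\end{lemma}

\begin{proof}
Any counter of size $N$ makes $N$-fold iteration available. Define
\[
\begin{array}{rcl}
\sy{loop}(a,z)&=&\Let{z'}{s}\Let{a'}{\sy{next}(a)}\\
&&\If{\sy{eq}(a',\sy{zero})}{z'}{\sy{loop}(a',z')},
\end{array}
\]
with any other free variables as extra parameters, and call $\sy{loop}(\sy{zero},v)$. By Lemmas~\ref{lem:chain}(i) and~\ref{lem:array} and induction, each $\alpha_j$ is a scannable counter of size $N_j$, and arrays over it have chains of length $N_j$. If the machine runs in $j$-exponential time, apply Lemma~\ref{lem:machine} to $\alpha_j$ with $b$ large.\qed
\end{proof}

The only closures in this program are bags, which call other bags in tail position. Its call stack therefore has bounded depth.

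\begin{lemma}\label{lem:prim}
Let $K\geq1$. For every $\Sigma$-machine running in $K$-exponential time, there is a primitive recursive program of data order $K$ with an equivalent tree on every input.
\end{lemma}

\begin{proof}
We first show that a body $s$ of any type $\sigma$ can be iterated $N_j$ times, using additional types of order at most $\ord(\sigma)+j$. One copy of $s$ followed by $\sy{rec}(cs,z,xz.s)$ iterates it $n+1$ times, and nesting this $b$ deep settles $j=0$. For $j+1$, start from $\lambda z.s$ and iterate
\[
h\mapsto\lambda z.\,\Let{y}{h\,z}h\,y
\]
$N_j$ times at type $\sigma\To\sigma$. Then apply the result to the initial value.

So at data order $K$, $N_j$-fold iteration is available for all $j<K$. By Lemmas~\ref{lem:chain}(i) and~\ref{lem:array}, $\alpha_K$ is a counter of size $N_K$ that has $\sy{any}$. By Lemma~\ref{lem:chain}(ii) with $m=N_{K-1}$, it is scannable. Arrays over $\alpha_K$ thus have $\sy{eq}$ and $\sy{any}$, and by Lemma~\ref{lem:chain}(ii) they have chains of length $N_K$. Apply Lemma~\ref{lem:machine} with $N'=N_0$ and $b$ large.\qed
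\end{proof}

\section{Characterising the non-deterministic classes}

The converse of Lemma~\ref{lem:prim} is obtained by running the program.

\begin{lemma}\label{lem:time}
Let $K\geq1$. For every primitive recursive program of data order $K$, there is a $K$-exponential bound on the length of all its runs.
\end{lemma}

The proof, in Appendix~\ref{app:time}, assigns to each closure a vector of $K$ numbers that bounds the cost of using it.

\begin{theorem}\label{thm:trees}
Let $K\geq1$. Up to the pruning laws, primitive recursive programs of data order $K$ and $\Sigma$-machines running in $K$-exponential time define the same maps from inputs to trees.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:prim}. For the other, the machine interprets the program, entering a state labelled $o$ whenever it meets the operation $o$. It represents closures and environments by pointers, so each step allocates a bounded number of cells. A run of length $T$ thus takes time polynomial in $T+n$, and Lemma~\ref{lem:time} applies.\qed
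\end{proof}

\begin{theorem}\label{thm:nexp}
For every $K\geq1$, non-deterministic primitive recursive cons-free programs of data order $K$ characterise $\NEXP{K}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:trees} with $\Sigma=\{+,0,1\}$. By (P2), pruning does not change whether a tree has a leaf $1$.\qed
\end{proof}

More generally, take any $\Sigma$-algebra, finite or not, that satisfies the laws~(\ref{eq:prune}). By Theorem~\ref{thm:trees}, the programs and the machines compute the same functions into it. For instance:
\begin{itemize}
\item $(\mathbb{N},+)$ gives the $K$-exponential analogue of $\#\mathsf{P}$, and hence of $\mathsf{UP}$ and $\oplus\mathsf{P}$;
\item $(\mathbb{Z},+,-)$ gives the analogue of $\mathsf{GapP}$, and hence of $\mathsf{PP}$;
\item $(\{0,1\},\vee,\wedge)$ gives alternating $K$-exponential time, which equals $\mathsf{EXP}^K\mathsf{SPACE}$~\cite{cks};
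\item words under concatenation, with $0$ as the empty word, give every $K$-exponential leaf language class whose leaf language has a neutral letter.
\end{itemize}

\begin{remark}
For the polynomial level, take primitive recursive programs of data order $1$ in which no operation or defined symbol occurs below a $\lambda$. Every abstraction is then a pure function with a table of polynomial size. By induction on expressions, evaluation with tables takes polynomial time on each branch. Conversely, Lemma~\ref{lem:machine} can be carried out with $N_0$-fold iteration and pure functions $\alpha_0\To\Gamma$ as arrays, forming each new array by an abstraction. So these programs have exactly the trees of polynomial-time machines, and the non-deterministic ones characterise $\mathsf{NP}$.
\end{remark}

\section{Simulating snag-free effects using pure programs}

Let $A$ be a finite effect without a snag. Choose a maximal chain of congruences
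\[
A\times A=\theta_0\supsetneq\theta_1\supsetneq\dots\supsetneq\theta_d={=_A},
\]
so $1\leq d<|A|$, and put $r=|A|^2$. We need just one algebraic fact.

\begin{lemma}[after \cite{hm}]\label{lem:algebra}
Let $1\leq i\leq d$, let $\varphi$ be an $m$-ary polynomial, and let $C_1,\dots,C_m$ be classes of $\theta_{i-1}$. There is a set $J$ of at most $r$ positions such that $\varphi(\bar a)\mathrel{\theta_i}\varphi(\bar b)$ whenever $\bar a,\bar b\in C_1\times\dots\times C_m$ agree on $J$.
\end{lemma}

The proof is in Appendix~\ref{app:algebra}.

\subsection{Bundles}

A \emph{bundle} $W=(\varphi;\xi_1,\dots,\xi_m)$ consists of an $m$-ary polynomial and $m$ \emph{leaves} of a common type. For a function $k$ from leaves to $A$, put $|W|_k=\varphi(k(\xi_1),\dots,k(\xi_m))$. Given an $l$-ary polynomial $\psi$, we form the bundle $\psi(W_1,\dots,W_l)$ by composing the polynomials and concatenating the leaves. Its value under $k$ is $\psi(|W_1|_k,\dots,|W_l|_k)$.

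Let $\kappa$ map leaves to $A$. Apply Lemma~\ref{lem:algebra} to $\varphi$ and the $\theta_{i-1}$-classes of $\kappa(\xi_1),\dots,\kappa(\xi_m)$. The bundle $\sy{trim}_i(\kappa,W)$ keeps the leaves at the positions in $J$. At every other position $l$, it substitutes the constant $\kappa(\xi_l)$ into $\varphi$. The result has at most $r$ leaves, and
\begin{equation}\label{eq:trim}
\text{if }k(\xi_l)\mathrel{\theta_{i-1}}\kappa(\xi_l)\text{ for all }l,\text{ then }\ |\sy{trim}_i(\kappa,W)|_k\mathrel{\theta_i}|W|_k.
\end{equation}

Bundles with at most $r$ leaves of type $\rho$ are represented by a type $\sy{Bun}(\rho)$ of the same order as $\rho$. It consists of booleans naming $m$ and $\varphi$, and of $r$ slots padded with a dummy value. We only apply the operations above to bundles with boundedly many leaves. There are finitely many polynomials of bounded arity, so these operations are pure expressions built from finite tables. They never test leaves for equality.

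\subsection{The translation}

For $1\leq i\leq d$, we translate a type $\sigma$ to a type $\sigma^{(i)}$, used for computing modulo $\theta_i$. Write $\sigma^{[i]}=\sigma^{(1)}\times\dots\times\sigma^{(i)}$. Base types are unchanged, products are translated componentwise, and
\[
\begin{array}{rcl}
(\sigma\To\tau)^{(i)}&=&\sigma^{[i]}\To\sy{Comp}_i(\tau),\\[2pt]
\sy{Comp}_i(\tau)&=&\Bigl(\prod_{1\leq j<i}(\tau^{[j]}\To A)\Bigr)\To\sy{Bun}(\tau^{[i]}).
\end{array}
\]
The empty product is a dummy boolean. A computation at level $i$ receives only the continuations of the \emph{lower} levels. By induction on $i$ and then on $\sigma$, this gives
\begin{equation}\label{eq:order}
\begin{array}{rcl}
\ord(\sigma^{[i]})&\leq&\ord(\sigma)+2(i-1),\\
\ord(\sy{Comp}_i(\sigma))&\leq&\max(1,\ \ord(\sigma)+2(i-1)).
\end{array}
\end{equation}

A variable $x:\sigma$ becomes variables $x^{(i)}:\sigma^{(i)}$. A value $v:\sigma$ becomes values $v^{(i)}:\sigma^{(i)}$, and we write $v^{[i]}=(v^{(1)},\dots,v^{(i)})$. Booleans and lists are unchanged, pairs are translated componentwise, and $(\lambda x.s)^{(i)}=\lambda x^{[i]}.\tr{s}{i}$.

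An expression $s:\tau$ becomes pure expressions $\tr{s}{i}:\sy{Comp}_i(\tau)$, which mention only variables of level at most $i$. Write $k_{<i}=(k_1,\dots,k_{i-1})$, and let $k_0$ be a constant function. When $k_j$ is applied to a tuple with more than $j$ levels, it reads the first $j$.
\[
\begin{array}{rcl}
\tr{v}{i}&=&\lambda k_{<i}.\ (\mathrm{id};v^{[i]})\\[2pt]
\tr{o(s_1,\dots,s_m)}{i}&=&\lambda k_{<i}.\ \sy{trim}_i\bigl(k_{i-1},\,o^A(\tr{s_1}{i}\,k_{<i},\dots,\tr{s_m}{i}\,k_{<i})\bigr)\\[2pt]
\tr{\Let{x}{s}t}{i}&=&\sy{bind}_i(\tr{s}{i},x.t)\\[2pt]
\tr{v\,w}{i}&=&v^{(i)}\,w^{[i]}\\[2pt]
\tr{\sy{f}(v)}{i}&=&\sy{f}^{(i)}(v^{[i]}),\quad\text{where }\sy{f}^{(i)}(x^{[i]})=\tr{s_{\sy{f}}}{i}\\[2pt]
\tr{\sy{rec}(v,w,xz.s)}{i}&=&\sy{rec}\bigl(v^{(i)},\tr{w}{i},\,xu.\,\sy{bind}_i(u,z.s)\bigr)
\end{array}
\]
In the last line, $x$ is used for each of $x^{(1)},\dots,x^{(i)}$. Likewise, $\sy{if}$ and $\sy{case}$ inspect $v^{(i)}$ and continue with the translated branch, using the head and tail at every level. Pairs are split at every level. Finally, put
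\[
h_j=\lambda x^{[j]}.\tr{t}{j}\qquad\text{and}\qquad k'_j=\lambda\xi.\,|h_j\,\xi\,k_{<j}|_{k_j},
\]
and define
\[
\begin{array}{rcl}
\sy{bind}_i(u,x.t)&=&\lambda k_{<i}.\ \Let{(\varphi;\xi_1,\dots,\xi_m)}{u\,k'_{<i}}\\
&&\qquad\sy{trim}_i\bigl(k_{i-1},\,\varphi(h_i\,\xi_1\,k_{<i},\dots,h_i\,\xi_m\,k_{<i})\bigr).
\end{array}
\]
By (\ref{eq:order}), data order $K$ is translated to data order $K+2d-1$. Primitive recursive programs remain primitive recursive.

\subsection{Correctness and complexity}

Fix the input. We interpret pure types as finite sets: $\sy{list}$ is the set of suffixes of the input, and $\To$ is the full function space. Pure primitive recursive programs compute their interpretations, so we identify translated expressions with the elements they denote.

\begin{lemma}\label{lem:translate}
Let $s$ be the main expression of a primitive recursive program. For $1\leq j\leq d$, let $k_j:\sy{bool}^{[j]}\To A$ return $1^A$ if the first component of its argument is $\sy{true}$, and $0^A$ otherwise. If the input is substituted for every $cs^{(j)}$, then $|\tr{s}{d}\,k_{<d}|_{k_d}$ is the outcome of the program.
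\end{lemma}

\begin{proof}
For a terminating closed expression $s:\tau$ and a map $k$ from closed values of type $\tau$ to $A$, let $\mathit{val}(s,k)$ be the value of $\tree(s)$ under $k$. By induction on types, we define relations $v\sim\xi$ for $\xi=(\xi_1,\dots,\xi_d)\in\tau^{[d]}$, and $s\approx(u_1,\dots,u_d)$ for $u_i\in\sy{Comp}_i(\tau)$. Write $\xi^{[i]}$ for the first $i$ components of $\xi$.
\begin{itemize}
\item At a base type, $v\sim\xi$ if every $\xi_i$ equals $v$. Pairs are related componentwise.
\item At a function type, $v\sim\xi$ if $w\sim\omega$ implies $v\,w\approx(\xi_1\,\omega^{[1]},\dots,\xi_d\,\omega^{[d]})$.
\item An element of $\tau^{[i]}$ is \emph{valid} if it is $\xi^{[i]}$ for some $v\sim\xi$. A tuple $(k_1,\dots,k_d)$ \emph{tracks} $k$ if $v\sim\xi$ implies $k_j(\xi)\mathrel{\theta_j}k(v)$ for all $j$.
\item $s\approx(u_1,\dots,u_d)$ if, whenever $(k_1,\dots,k_d)$ tracks $k$, each bundle $u_i\,k_{<i}$ has only valid leaves and satisfies $|u_i\,k_{<i}|_{k_i}\mathrel{\theta_i}\mathit{val}(s,k)$.
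\end{itemize}
The relation $\approx$ depends on $s$ only through its tree. If $(k_1,\dots,k_d)$ tracks $k$, then $k_i$ and $k_{i-1}$ agree modulo $\theta_{i-1}$ on valid leaves. So by (\ref{eq:trim}):
\begin{quote}
($*$) Trimming a bundle of valid leaves with $k_{i-1}$ keeps its leaves valid, and preserves its value under $k_i$ modulo $\theta_i$.
\end{quote}

We claim that, when related elements are substituted for the free variables, $v\sim v^{[d]}$ and $s\approx(\tr{s}{1},\dots,\tr{s}{d})$ for all values and expressions of the program. We use induction on the acyclic call graph, and then on the expression.

For values, the claim follows from the definition of $\sim$ and the induction hypothesis. For a value used as an expression, it is the definition of tracking. Applications are handled by the definition of $\sim$. Calls, $\sy{if}$, $\sy{case}$ and pair splitting reduce in one step to an expression covered by the induction hypothesis. For an operation, we use the induction hypothesis, the fact that $\theta_i$ is a congruence, and ($*$).

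Now suppose that $s\approx(u_1,\dots,u_d)$ and that the claim holds for $t$. We show that $\Let{x}{s}t$ is related to $(\sy{bind}_i(u_i,x.t))_i$. Let $(k_1,\dots,k_d)$ track $k$, and put $k'(v)=\mathit{val}(t[v/x],k)$. By the claim for $t$, the tuple $(k'_1,\dots,k'_d)$ tracks $k'$. Therefore the bundle $(\varphi;\xi_1,\dots,\xi_m)=u_i\,k'_{<i}$ has valid leaves. By the claim for $t$ again, so does
\[
W=\varphi(h_i\,\xi_1\,k_{<i},\dots,h_i\,\xi_m\,k_{<i}).
\]
Moreover, using (\ref{eq:let}) in the last step,
\[
|W|_{k_i}=\varphi(k'_i(\xi_1),\dots,k'_i(\xi_m))\ \mathrel{\theta_i}\ \mathit{val}(s,k')=\mathit{val}(\Let{x}{s}t,\,k).
\]
We conclude by ($*$). The case of $\sy{rec}$ follows from this argument by induction on the list.

Finally, the functions $k_j$ in the statement track the map $\sy{true}\mapsto1^A$, $\sy{false}\mapsto0^A$, and $\theta_d$ is equality.\qed
\end{proof}

\begin{lemma}\label{lem:upper}
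If $A$ has no snag, every problem accepted by an $A$-program of data order $K$ is in $\EXP{K+2d}$. For an arbitrary finite effect $A$, every problem accepted by an $A$-program is in $\ELEM$.
\end{lemma}

\begin{proof}
Suppose that $A$ has no snag, and put $L=K+2d-1$. Each type in the translated program has $L$-exponentially many elements. Let $\mathcal{G}$ be the set of all ways to assign a table to every symbol $\sy{f}^{(i)}$. Its size is $(L+1)$-exponential.

Evaluating the translated bodies, with calls answered from the tables, defines a map $\Phi:\mathcal{G}\to\mathcal{G}$. By tabulating abstractions, we can compute $\Phi$ in $L$-exponential time. Let $G_0$ assign the translation of $0$ to every symbol. In the translated unfoldings, the symbols with index $m$ then denote $\Phi^m(G_0)$. By Lemma~\ref{lem:translate}, we obtain the value of the tree of $\mathsf{p}_m$ by evaluating one fixed expression with these tables.

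The sequence $\Phi^m(G_0)$ repeats within $|\mathcal{G}|$ steps. The outcome of $\mathsf{p}$ is $a$ if and only if the fixed expression gives $a$ all along the resulting cycle. This can be checked in $(L+1)$-exponential time.

For an arbitrary $A$, use the ordinary continuation-passing translation with answer type $A$. It has $(\sigma\To\tau)^\circ=\sigma^\circ\To(\tau^\circ\To A)\To A$ and $o(s_1,\dots,s_m)^\circ=\lambda k.\,o^A(s_1^\circ\,k,\dots,s_m^\circ\,k)$. Deterministic steps preserve its denotation, and operations commute with evaluation contexts, so it computes the value of the tree of each unfolding. The same argument now applies, with an $L$ that depends on the types in the program.\qed
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

\begin{theorem}\label{thm:dichotomy}
Let $A$ be a finite effect.
\begin{enumerate}
\item If $A$ has a snag, then for every $K\geq1$ the $A$-programs of data order $K$ characterise $\ELEM$. Terminating tail-recursive programs suffice. The primitive recursive $A$-programs of data order $K$ accept every problem in $\EXP{K}$.
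\item If $A$ has no snag, then every problem accepted by an $A$-program of data order $K$ is accepted by a pure program of data order $K+2|A|$. If the given program is primitive recursive, the pure program may be chosen so too.
\end{enumerate}
Which case applies is decidable in polynomial time from the operation tables of $A$.
\end{theorem}

\begin{proof}
(1) A deterministic decider is a $\{+,0,1\}$-machine whose tree is the single leaf $1$ or $0$. Take the program given by Lemma~\ref{lem:tail} or Lemma~\ref{lem:prim}. By (P2), its tree has exactly one leaf $1$ on accepted inputs and none on other inputs. All remaining leaves are $0$.

Let $z,u,\varphi$ be a snag. Replace $0$, $1$ and $+$ in the program by terms for $z$, $u$ and $\varphi$. This changes neither the types nor the form of recursion, and preserves termination. By induction on the tree, the outcome is $u$ on accepted inputs and $z$ otherwise. The upper bound is Lemma~\ref{lem:upper}.

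(2) For full recursion, combine Lemma~\ref{lem:upper} with Jones' characterisation of $\EXP{K+2d}$. For primitive recursion, compute the outcome by Lemma~\ref{lem:translate} and test whether it lies in $F$.

Finally, $z\neq u$ belong to a snag if and only if $(z,u,u)$ lies in the subalgebra of $A^3$ generated by $(z,u,z)$ and $(z,z,u)$. This subalgebra can be generated in polynomial time.\qed
\end{proof}

\begin{corollary}
For a finite effect $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ has no snag;
\item[(b)] there is a $c$ such that, for all $K$, every problem accepted by an $A$-program of data order $K$ is accepted by a pure program of data order $K+c$;
\item[(c)] statement (b) holds with primitive recursive programs on both sides;
\item[(d)] no single data order suffices for all problems accepted by $A$-programs.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dichotomy}, (a) implies (b) and (c), and (d) implies (a). A pure program becomes an $A$-program by accepting with an element other than $0^A$. So $A$-programs of data order $K$ accept all of $\EXP{K}$, and (b) implies (d) by the strictness of that hierarchy. Finally, if (c) holds and $A$ has a snag, the results quoted in Section~\ref{sec:tm} give $\EXP{K}\subseteq\EXP{\lceil(K+c)/2\rceil}$ for all $K\geq1$. This is false for large $K$.\qed
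\end{proof}

One might suspect that snag-free effects add no power at all, or only a uniformly bounded amount. Backtracking of bounded depth shows that the constant must depend on $A$.

\begin{proposition}\label{prop:sharp}
For every $D\geq1$ there is a finite effect without a snag whose programs of data order $1$ accept every problem in $\EXP{D-1}$.
\end{proposition}

\begin{proof}
On $\{0,1\}^{D+1}$, let the constants $0$ and $1$ be the two constant vectors. For $1\leq j\leq D$, let $\sy{ok}_j(x)$ be $x$ with coordinate $j$ set to $1$, and let
\[
(x+_jy)_\mu=\begin{cases}y_\mu&\text{if $\mu>j$ and $x_j=0$,}\\ x_\mu&\text{otherwise.}\end{cases}
\]
Let $A$ consist of the values of closed terms.

Take $z\neq u$, and let $\mu$ be the first coordinate where they differ. Let $x,y$ range over $\{z,u\}$. By induction on terms, the coordinates of $\varphi(x,y)$ below $\mu$ are constant, and coordinate $\mu$ is $x_\mu$, $y_\mu$ or a constant. In a snag it would depend on both arguments. So $A$ has no snag.

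For a deterministic machine running in $(D-1)$-exponential time, take the program of Lemma~\ref{lem:tail} built on $\alpha_{D-1}$. It does not use $\sy{any}$, and it calls bags only through $\sy{get}$. For arrays over $\alpha_{j-1}$, replace $+$ by $+_j$, and replace the result $g$ of $\sy{get}$ by $\sy{ok}_j(g)$.

Call a tree \emph{$j$-clean} if it has exactly one variable occurrence $x$, and its value agrees with $x$ in all coordinates above $j$. Such trees are closed under substitution. The operations of $\alpha_0$ are pure, so their trees are $0$-clean. Suppose those of $\alpha_{j-1}$ are $(j-1)$-clean. On an array over $\alpha_{j-1}$, the tree of $\sy{get}$ has the form
\[
t_1+_j(t_2+_j(\cdots+_j0)).
\]
Each $t_l$ is the tree of a call of $\sy{eq}$, with its variable replaced by $\sy{ok}_j(g)$ for exactly one $l$ and by $0$ for the others. Coordinate $j$ of $t_l$ is $1$ for that $l$ only. So the whole tree agrees with $g$ in the coordinates above $j$.

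Hence $\sy{get}$ is $j$-clean, and so are all the operations on these arrays. By induction, the simulation is $D$-clean up to its final constant. Coordinate $D+1$ of the outcome is therefore the answer of the machine.\qed
\end{proof}

\section{Conclusion and future work}

Among finite algebraic effects, the collapse found by Kop and Simonsen has exactly one cause: the ability to make an unambiguous choice. Every other such effect shifts Jones' hierarchies for full and primitive recursion by at most a constant. Under primitive recursion, choice gives the hierarchy $\NEXP{K}$, and one simulation serves for many other modes of acceptance.

We have not determined the exact class for each snag-free effect. Proposition~\ref{prop:sharp} shows that the shift can be arbitrarily large, and it would be interesting to compute it from the algebra. The dichotomy also does not cover infinite algebras, such as those for probabilistic choice, or non-algebraic constructs such as general effect handlers. Finally, the translation of Section~6 is syntactic and never compares values. This suggests trying it on other simply typed languages used in implicit complexity.

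\appendix

\section{The length of runs (Lemma~\ref{lem:time})}\label{app:time}

The vectors below are in the style of Howard~\cite{howard}. Since the call graph is acyclic, we may replace all calls by $\sy{let}$-expressions. Fix the input.

Order $\mathbb{N}^K$ componentwise. For $0\leq j\leq K$, define $B_jm$ from the highest component downwards, reading component $K+1$ as $0$:
\[
(B_jm)_i=m_i\quad(i>j),\qquad(B_jm)_i=m_i+2^{(B_jm)_{i+1}}\quad(i\leq j).
\]
This is monotone in $m$ and $j$. Write $B=B_K$. As $B$ strictly increases every component, for $i<K$ and $e\geq1$ we have
\begin{equation}\label{eq:sum}
(B^em)_i=m_i+\sum_{l=1}^{e}2^{(B^lm)_{i+1}}<m_i+2^{(B^em)_{i+1}+1}.
\end{equation}
Write $m'\geq_jm$ if $m'\geq m$ and the two vectors agree in the components above $j$.

For types of order at most $K$, we define sets $V_\sigma(m)$ of closed values and $E_\sigma(m)$ of closed expressions.
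\begin{itemize}
\item $V_{\sy{bool}}(m)$ contains both booleans, and $V_{\sy{list}}(m)$ contains all suffixes of the input. Products are treated componentwise.
\item Let $j=\ord(\sigma)$. Then $v\in V_{\sigma\To\tau}(m)$ if $v\,w\in E_\tau(B_jm')$ for all $m'\geq_jm$ and all $w\in V_\sigma(m')$.
\item $s\in E_\sigma(m)$ if every run of $s$ has at most $2^{m_1}$ steps, and every resulting value is in $V_\sigma(m)$.
\end{itemize}

\paragraph{Locality.} The set $V_\sigma(m)$ depends only on the components of $m$ up to $\ord(\sigma)$, and $E_\sigma(m)$ only on those up to $\max(1,\ord(\sigma))$. This follows by induction on $\sigma$, because for $J>j$ the first $J$ components of $B_jm'$ depend only on the first $J$ components of $m'$.

\paragraph{Monotonicity.} Both sets grow with $m$, again by induction on types. At a function type, let $m\leq p$, $v\in V_{\sigma\To\tau}(m)$, $p'\geq_jp$ and $w\in V_\sigma(p')$. Let $m'$ agree with $p'$ up to component $j$ and with $m$ above it. Then $m'\geq_jm$, and $w\in V_\sigma(m')$ by locality. So $v\,w\in E_\tau(B_jm')\subseteq E_\tau(B_jp')$.

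\paragraph{Claim.} For each value $v$ or expression $s$ of the program there is a polynomial $c=c(n)$ with the following property. If a substitution $\gamma$ takes its values in the sets $V(m)$, then $v\gamma\in V(B^cm)$, respectively $s\gamma\in E(B^cm)$.

We use induction on the syntax. Variables, booleans, lists and pairs are immediate. One application of $B$ at least doubles the allowed number of steps. This pays for the extra step of $\sy{if}$, $\sy{case}$, pair splitting or an operation. For $v\,w$, choose a common $c$ for $v$ and $w$, and use $B_jB^cm\leq B^{c+1}m$.

For $\Let{x}{s}t$, every result of $s\gamma$ lies in $V(B^{c_s}m)$. So the corresponding instance of $t$ lies in $E(B^{c_s+c_t}m)$, and $c=c_s+c_t+2$ suffices. By induction on the list, $c=c_w+1+n(c_s+3)$ then suffices for $\sy{rec}(v,w,xz.s)$.

It remains to treat $\lambda x.s$, where $x$ has order $j<K$. Put $e=c_s+1$ and $p=B^{e+1}m$. We show that $(\lambda x.s)\gamma\in V(p)$. Let $p'\geq_jp$ and $w\in V(p')$. Let $m'$ agree with $p'$ up to component $j$ and with $m$ above it. By locality and monotonicity, $w$ and the values of $\gamma$ lie in the sets $V(m')$. The induction hypothesis, with one extra step, gives $((\lambda x.s)\gamma)\,w\in E(B^em')$. So it is enough to show that
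\[
(B^em')_i<(B_jp')_i\qquad\text{for all }i.
\]
For $i>j$ we have $(B^em')_i=(B^em)_i<p_i=(B_jp')_i$. For $i\leq j$, downward induction and (\ref{eq:sum}) give
\[
(B^em')_i<m'_i+2^{(B^em')_{i+1}+1}\leq p'_i+2^{(B_jp')_{i+1}}=(B_jp')_i.
\]
This proves the claim.

Apply the claim to the main expression with $m=(0,\dots,0)$ and $c\geq1$, and put $y=B^cm$. Then $y_K=c$, and (\ref{eq:sum}) gives $y_i+2\leq2^{y_{i+1}+2}$ for $i<K$. So every run has at most $2^{y_1}\leq\exp_K(c(n)+2)$ steps.\qed

\section{Algebras without a snag (Lemma~\ref{lem:algebra})}\label{app:algebra}

The argument uses the minimal sets of~\cite{hm}. Call a pair of elements \emph{live} if it lies in $\theta_{i-1}\setminus\theta_i$.

\paragraph{Step 1: paths.} Let $(a,b)$ be live. Consider the equivalence generated by $\theta_i$ and all pairs $(h(a),h(b))$ with $h$ a unary polynomial. It is preserved by unary polynomials, so it is a congruence. It strictly contains $\theta_i$ and is contained in $\theta_{i-1}$. By maximality of the chain, it equals $\theta_{i-1}$. So any two elements of a $\theta_{i-1}$-class are joined by an \emph{$(a,b)$-path} inside that class: each link either lies in $\theta_i$ or has the form $\{h(a),h(b)\}$.

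\paragraph{Step 2: a minimal set.} Among the unary polynomials that map some live pair to a live pair, choose $e$ with an image $U$ of least size. Fix a live pair $(p,q)$ that is the image of a live pair under $e$.

Suppose that a unary polynomial $g$ has its image in $U$ and that $(g(p),g(q))$ is live. Then $g\circ e$ was a candidate for $e$, so $|g(U)|\geq|U|$. Hence $g$ permutes $U$. Its inverse on $U$ is a power of $g$, and so is a polynomial.

\paragraph{Step 3: two arguments.} Let $f$ be a binary polynomial with its image in $U$. We claim that, on $\{p,q\}^2$ and modulo $\theta_i$, it depends on at most one argument.

Otherwise, by Step 2, there are $a,b\in\{p,q\}$ such that both $\pi=f(\cdot,b)$ and $\rho=f(a,\cdot)$ permute $U$. Put $z=f(a,b)$ and $g(x,y)=f(\pi^{-1}(x),\rho^{-1}(y))$. Since $\pi^{-1}(z)=a$ and $\rho^{-1}(z)=b$, we have $g(x,z)=x=g(z,x)$ for all $x\in U$. Any $u\in U\setminus\{z\}$ now gives a snag, a contradiction.

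\paragraph{Step 4: many arguments.} Let $\psi$ be an $m$-ary polynomial with its image in $U$. We claim that, on $C=C_1\times\dots\times C_m$ and modulo $\theta_i$, it depends on at most one argument.

Suppose that it depends on argument $j$. By following a $(p,q)$-path in $C_j$, we find $\bar c\in C$ and a unary polynomial $h_j$ with $h_j(p),h_j(q)\in C_j$ such that
\[
\bigl(\psi(\bar c[j:=h_j(p)]),\ \psi(\bar c[j:=h_j(q)])\bigr)
\]
is live. Now move another coordinate of $\bar c$ along one link of a $(p,q)$-path. Neither member of the displayed pair changes modulo $\theta_i$. For a link in $\theta_i$ this is clear, and for any other link it is Step 3. Hence the pair is live for \emph{every} $\bar c\in C$.

If $\psi$ also depended on an argument $l\neq j$, then $f(x,y)=\psi(\bar c[j:=h_j(x),\,l:=h_l(y)])$ would contradict Step 3.

\paragraph{Step 5: conclusion.} Let $(a,b)$ be any live pair. Take a live pair that $e$ keeps live, and join its members by an $(a,b)$-path. The polynomial $e$ keeps some link of this path live. So there is a unary polynomial $h_{a,b}$ such that $e\circ h_{a,b}$ keeps $(a,b)$ live.

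By Step 4, each $e\circ h_{a,b}\circ\varphi$ depends on at most one argument, on $C$ and modulo $\theta_i$. Let $J$ be the set of all these arguments, so $|J|\leq|A|^2$. Suppose that $\bar a,\bar b\in C$ agree on $J$. The pair $(\varphi(\bar a),\varphi(\bar b))$ lies in $\theta_{i-1}$, and no $e\circ h_{a,b}$ maps it to a live pair. It is therefore not live, and so lies in $\theta_i$.\qed

\end{document}
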